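# An elementary proof of the endpoint Lorentz estimate for the Born–Jordan distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang recently proved that, for $d\ge3$ and $p^*=\frac{2d}{d-2}$, the Born–Jordan distribution maps $L^{2,p^*}(\mathbb R^d)\times L^{2,p^*}(\mathbb R^d)$ into $L^{p^*}(\mathbb R^{2d})$, and that the Lorentz indices are sharp. We give a short proof using only Plancherel's theorem and the inequalities of Hölder and Minkowski. It also shows that the estimate holds with absolute values inside the average that defines the distribution.

## 1. Introduction

For $f,g\in L^2(\mathbb R^d)$ and $0<\tau<1$, the $\tau$-Wigner distribution is

$$
W_\tau(f,g)(x,\xi)=\int_{\mathbb R^d}e^{-2\pi i\xi\cdot y}f(x+\tau y)\,\overline{g(x-(1-\tau)y)}\,dy. \tag{1}
$$

The integral converges absolutely at every point, by Cauchy–Schwarz. The substitution $y\mapsto-y$ gives

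$$
W_{1-\tau}(f,g)=\overline{W_\tau(g,f)}. \tag{2}
$$

The Born–Jordan distribution is

$$
W_{BJ}(f,g)=\int_0^1W_\tau(f,g)\,d\tau .
$$

Plancherel's theorem gives $\|W_\tau(f,g)\|_2=\|f\|_2\|g\|_2$. So this integral converges absolutely almost everywhere and agrees with the $L^2$-valued integral.

Let $f^*(t)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le t\}$ for $t>0$. The Lorentz quasi-norms are

$$
\|f\|_{2,r}=\big\|t^{1/2}f^*(t)\big\|_{L^r((0,\infty),\,dt/t)},\qquad 0<r\le\infty .
$$

For $2\le r<\infty$, the space $L^2$ embeds continuously and densely in $L^{2,r}$ [2, §1.4].

We give a new proof of the following result, which is [8, Theorem 1.1].

**Theorem A (Wang).** *Let $d\ge3$ and $p^*=\frac{2d}{d-2}$.*

*(i) $W_{BJ}$ has a unique continuous sesquilinear extension $L^{2,p^*}(\mathbb R^d)\times L^{2,p^*}(\mathbb R^d)\to L^{p^*}(\mathbb R^{2d})$, and*

$$
\|W_{BJ}(f,g)\|_{p^*}\le C_d\|f\|_{2,p^*}\|g\|_{2,p^*}.
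$$

*In particular, $\|W_{BJ}(f,g)\|_{p^*}\le C_d\|f\|_2\|g\|_2$ for $f,g\in L^2$.*

*(ii) Let $0<r_1,r_2\le\infty$. If $\|W_{BJ}(f,g)\|_{p^*}\le C\|f\|_{2,r_1}\|g\|_{2,r_2}$ for all bounded, compactly supported $f,g$, then $r_1\le p^*$ and $r_2\le p^*$.*

### Previous results

The $L^2\times L^2\to L^p$ bound for $2\le p<p^*$ follows from Lieb's inequality [5] and Minkowski's inequality. That argument diverges logarithmically at $p^*$. Stra, Svela and Trapasso [6] showed that the bound fails for $p>p^*$ and left the endpoint open.

Wang [8] settled the endpoint with what is, to my knowledge, the only previous proof. The proof of (i) there has four stages:

1. A regularized even moment of a weighted average of $W_\tau$ is expanded and symmetrized by the Brascamp–Lieb–Luttinger inequality.
2. The symmetrized functions are majorized by sums of Gaussians, whose $\tau$-Wigner distributions are computed, estimated and summed.
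3. The average is embedded in an analytic family, which is continued to the imaginary axis by an oscillatory multiplier estimate.
4. The Grafakos–Mastyło interpolation theorem for analytic families of multilinear operators is applied between $L^2$ and $L^8$.

### What is new

Our proof needs none of these four stages. It works directly at the target exponent, and it uses no rearrangement inequality and no interpolation theorem. It also gives a stronger estimate.

**Theorem B.** *Let $d\ge1$, $2<p<\infty$ and $\kappa=\frac12-\frac1p$. For $f,g\in L^2(\mathbb R^d)$ put*

$$
S(f,g)=\int_0^{1/2}\tau^{d\kappa-1}\,|W_\tau(f,g)|\,d\tau .
$$

*Then $\|S(f,g)\|_{L^p(\mathbb R^{2d})}\le C_{d,p}\|f\|_{2,p}\|g\|_{2,p}$.*

**Theorem B implies Theorem A(i).** For $p=p^*$ we have $d\kappa=1$, so (2) gives

$$
|W_{BJ}(f,g)|\le\int_0^1|W_\tau(f,g)|\,d\tau=S(f,g)+S(g,f).
$$

This proves the estimate for $f,g\in L^2$. The extension exists and is unique by density. ∎

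Thus cancellation between different values of $\tau$ is not needed at the endpoint. Theorem B also contains Wang's weighted estimate [8, Theorem 3.1], which requires $p$ to be an even integer and has the absolute value outside the integral.

### The idea and its sources

We cut $f$ and $g$ into normalized pieces $f_j$ and $g_k$ living on sets of measure at most $2^j$ and $2^k$. In the mixed norms $L^a_xL^b_\xi$ with $a,b$ near $p$, the function $S(f_j,g_k)$ obeys the same bounds as the $L^p$-normalized indicator of a product set whose factors have measures $2^j$ and $2^{-k}$. Such functions overlap little for different pairs $(j,k)$, so they can be summed with $\ell^p$ coefficients.

The use of mixed norms is the key point. A simultaneous dilation of $f$ and $g$ moves $(j,k)$ to $(j+1,k+1)$ and preserves every $L^q(\mathbb R^{2d})$ norm of $S(f,g)$. Ordinary Lebesgue norms therefore cannot tell these two pairs apart, but mixed norms can.

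The individual tools are classical, and everything we need is proved below.

- The decomposition in Lemma 1, and the idea of perturbing exponents to gain off-diagonal decay, follow Keel and Tao [4]; see also [7].
- Lemma 2 follows the pattern of Lieb's argument [5], with a Fourier estimate in $\xi$ followed by an estimate in $x$. The $\tau$-integral is then split where two bounds cross, as in Bourgain [1].
- Lemma 3 is a two-parameter relative of [3, Lemma 2.2]. Its last step is the usual one in Schur's test, and also appears in [8, Lemma 2.6].
- The example proving Theorem A(ii) is Wang's. It is included for completeness.

## 2. Proof of Theorem B

Fix $d$, $p$ and $\kappa$ as in Theorem B. For $j\in\mathbb Z$, call a measurable function $f$ a *$j$-atom* if $|f|\le2^{-j/2}\mathbf 1_E$ for some set $E$ with $|E|\le2^j$.

**Lemma 1 (decomposition).** *Every $f\in L^2(\mathbb R^d)$ can be written as $f=\sum_{j\in\mathbb Z}\lambda_jf_j$ almost everywhere, where the $f_j$ are $j$-atoms living on disjoint sets, $\lambda_j\ge0$, and $\|\lambda\|_{\ell^p}\le C_p\|f\|_{2,p}$.*

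*Proof.* Put

$$
E_j=\{f^*(2^j)<|f|\le f^*(2^{j-1})\},\qquad \lambda_j=2^{j/2}f^*(2^{j-1}),\qquad f_j=\lambda_j^{-1}f\mathbf 1_{E_j},
$$

with $f_j=0$ if $\lambda_j=0$. Since $|\{|f|>f^*(2^j)\}|\le2^j$, each $f_j$ is a $j$-atom.

The sets $E_j$ are disjoint. They cover $\{f\ne0\}$ up to a null set, because $f^*(t)\to0$ as $t\to\infty$ and $\bigcap_j\{|f|>f^*(2^j)\}$ is null.

Finally, $\lambda_j\le2t^{1/2}f^*(t)$ for $2^{j-2}\le t\le2^{j-1}$. Raise this to the power $p$, integrate over that interval against $dt/t$, and sum over $j$. ∎

Let $\delta=\frac14\min(\kappa,\frac1p)$. For $u=(u_1,u_2)\in[-\delta,\delta]^2$, define $a,b\in(2,\infty)$ and a mixed norm on $\mathbb R^d_x\times\mathbb R^d_\xi$ by

$$
\frac1a=\frac1p+u_1,\qquad \frac1b=\frac1p-u_2,\qquad
\|H\|_{[u]}=\Big\|\,\|H(x,\xi)\|_{L^b_\xi}\Big\|_{L^a_x}.
$$

**Lemma 2 (one pair of atoms).** *If $f$ is a $j$-atom and $g$ is a $k$-atom, then*

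$$
\|S(f,g)\|_{[u]}\le C_{d,p}\,2^{ju_1+ku_2}\qquad\text{for all }u\in[-\delta,\delta]^2 .
$$

*Proof.* Write $A=2^j$ and $B=2^k$, and let $E$ and $F$ be the sets associated with $f$ and $g$. Put

$$
\gamma=1-\frac1a-\frac1b=2\kappa-u_1+u_2,\qquad\text{so that}\quad \tfrac32\kappa\le\gamma<1 .
$$

Fix $0<\tau\le\frac12$ and set

$$
m(x)=\int_{\mathbb R^d}\mathbf 1_E(x+\tau y)\,\mathbf 1_F(x-(1-\tau)y)\,dy .
$$

Then

$$
\int_{\mathbb R^d} m(x)\,dx=|E||F|\le AB,\qquad \sup m\le2^d\min(\tau^{-d}A,B). \tag{3}
$$

For the first statement, substitute $z=x+\tau y$ in the $x$-integral. For the second, drop either indicator and use $1-\tau\ge\frac12$.

For fixed $x$, the function $(AB)^{1/2}W_\tau(f,g)(x,\cdot)$ is the Fourier transform of a function $h$ with $|h|\le1$ that vanishes outside a set of measure $m(x)$. By Plancherel's theorem,

$$
\|\widehat h\|_b^b\le\|\widehat h\|_\infty^{b-2}\|\widehat h\|_2^2\le\|h\|_1^{b-2}\|h\|_2^2\le m(x)^{b-1}.
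$$

Thus $\|\widehat h\|_b\le m(x)^{1-1/b}\le m(x)^{1/a}(\sup m)^\gamma$. Taking the $L^a_x$ norm and using (3), we get

$$
\|W_\tau(f,g)\|_{[u]}\le2^d(AB)^{\frac1a-\frac12}\min(\tau^{-d}A,B)^\gamma .
$$

Splitting the following integral at $\tau=(A/B)^{1/d}$ gives

$$
\int_0^\infty\tau^{d\kappa-1}\min(\tau^{-d}A,B)^\gamma\,d\tau
=\frac1d\Big(\frac1\kappa+\frac1{\gamma-\kappa}\Big)A^\kappa B^{\gamma-\kappa}
\le\frac3{d\kappa}A^\kappa B^{\gamma-\kappa}.
$$

So, by Minkowski's integral inequality,

$$
\|S(f,g)\|_{[u]}\le C_{d,p}\,A^{\frac1a-\frac12+\kappa}B^{\frac1a-\frac12+\gamma-\kappa}
=C_{d,p}\,A^{\frac1a-\frac1p}B^{\frac1p-\frac1b}
=C_{d,p}\,A^{u_1}B^{u_2}. \qquad ∎
$$

**Lemma 3 (summation).** *Let $H_n$, $n\in\mathbb Z^2$, be nonnegative measurable functions on $\mathbb R^{2d}$ with $\|H_n\|_{[u]}\le2^{n\cdot u}$ for all $u\in[-\delta,\delta]^2$. Then, for all coefficients $c_n\ge0$,*

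$$
\Big\|\sum_nc_nH_n\Big\|_p\le C_p\|c\|_{\ell^p(\mathbb Z^2)} .
$$

*Proof.* By monotone convergence we may restrict all indices to a finite set. Let $\varepsilon=\delta/(p-1)$. Given $n$ and $l$, choose $u\in\{-\varepsilon,\varepsilon\}^2$ such that $(l-n)\cdot u=-\varepsilon|l-n|_1$, where $|\cdot|_1$ is the $\ell^1$ norm on $\mathbb Z^2$.

For every real $s$ we have $\big(\frac1p-(p-1)s\big)+(p-1)\big(\frac1p+s\big)=1$. Hence Hölder's inequality, first in $\xi$ (with $s=-u_2$) and then in $x$ (with $s=u_1$), gives

$$
\int_{\mathbb R^{2d}} H_nH_l^{p-1}\le\|H_n\|_{[-(p-1)u]}\,\|H_l\|_{[u]}^{p-1}\le2^{-(p-1)\varepsilon|l-n|_1}.
$$

Put $H=\sum_lH_l$. Minkowski's inequality in $L^{p-1}(H_n\,dx\,d\xi)$ gives, uniformly in $n$,

$$
\int_{\mathbb R^{2d}} H_nH^{p-1}\le\Big(\sum_{l\in\mathbb Z^2}2^{-\varepsilon|l-n|_1}\Big)^{p-1}=C_p . \tag{4}
$$

Hölder's inequality for sums gives the pointwise bound

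$$
\Big(\sum_nc_nH_n\Big)^p\le\Big(\sum_nc_n^pH_n\Big)H^{p-1}.
$$

Integrate this and apply (4). ∎

**Proof of Theorem B.** Write $f=\sum_j\lambda_jf_j$ and $g=\sum_k\mu_kg_k$ as in Lemma 1. The pieces of each function live on disjoint sets, so dominated convergence in (1) gives $W_\tau(f,g)=\sum_{j,k}\lambda_j\mu_kW_\tau(f_j,g_k)$ at every point. Hence

$$
S(f,g)\le\sum_{j,k}\lambda_j\mu_k\,S(f_j,g_k).
$$

By Lemma 2, the functions $H_{(j,k)}=C_{d,p}^{-1}S(f_j,g_k)$ satisfy the hypothesis of Lemma 3. Therefore

$$
\|S(f,g)\|_p\le C'_{d,p}\Big(\sum_{j,k}\lambda_j^p\mu_k^p\Big)^{1/p}
=C'_{d,p}\|\lambda\|_{\ell^p}\|\mu\|_{\ell^p}
\le C''_{d,p}\|f\|_{2,p}\|g\|_{2,p}. \qquad ∎
$$

## 3. Sharpness: proof of Theorem A(ii)

We use the example of [8, Proposition 2.7]. By (2), $W_{BJ}(f,g)=\overline{W_{BJ}(g,f)}$, so it suffices to show that $r_1\le p^*$. For $R\ge4$ let

$$
g=\mathbf 1_{\{|x|<1\}},\qquad f_R(x)=\max(|x|,1/R)^{-d/2}\,g(x).
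$$

Let $\omega$ be the volume of the unit ball. Then $f_R^*(t)=\min(R^d,\omega/t)^{1/2}$ for $t<\omega$, and $f_R^*(t)=0$ otherwise. Hence

$$
\|f_R\|_{2,r_1}\le C_{d,r_1}(\log R)^{1/r_1},
$$

with the convention $1/\infty=0$. Also, $\|g\|_{2,r_2}$ is finite and independent of $R$.

Let $1/R\le|x|\le\frac12$ and $|\xi|\le\frac1{12}$. We have

$$
\operatorname{Re}W_{BJ}(f_R,g)(x,\xi)=\int_0^1\!\!\int_{\mathbb R^d}\cos(2\pi\xi\cdot y)\,f_R(x+\tau y)\,g(x-(1-\tau)y)\,dy\,d\tau .
$$

The integrand vanishes unless $|y|<2$, and there the cosine is at least $\frac12$. So we get a lower bound by keeping only the region $0<\tau<|x|$, $|y|<\frac12$.

On that region $|x+\tau y|<2|x|\le1$ and $|x-(1-\tau)y|<1$, so the integrand is at least $\frac12(2|x|)^{-d/2}$. Therefore

$$
|W_{BJ}(f_R,g)(x,\xi)|\ge c_d|x|^{1-d/2}.
$$

Since $(1-\frac d2)p^*=-d$, integrating over these $(x,\xi)$ gives

$$
\|W_{BJ}(f_R,g)\|_{p^*}\ge c_d'(\log R)^{1/p^*}.
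$$

The assumed estimate thus implies $(\log R)^{1/p^*}\le C'(\log R)^{1/r_1}$ for all $R\ge4$. Letting $R\to\infty$ gives $r_1\le p^*$. ∎

## References

[1] J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris Sér. I Math. 301 (1985), 499–502.

[2] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[3] Y. Heo, F. Nazarov and A. Seeger, *Radial Fourier multipliers in high dimensions*, Acta Math. 206 (2011), 55–92.

[4] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[5] E. H. Lieb, *Integral bounds for radar ambiguity functions and Wigner distributions*, J. Math. Phys. 31 (1990), 594–599.

[6] F. Stra, E. A. T. Svela and S. I. Trapasso, *On the existence of optimizers for nonlinear time-frequency concentration problems: the Born–Jordan distribution*, arXiv:2605.10535 (2026).

[7] T. Tao, *The real interpolation of Lorentz spaces*, expository note, UCLA.

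[8] Y. Wang, *Endpoint bounds for the Born-Jordan distribution*, arXiv:2609.08922 (2026).
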